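\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{d-1}}
\renewcommand{\AA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\ell_*}
\newcommand{\lss}{\ell_{**}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
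\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Exact convergence rates for tempered Langevin diffusions]
{Exact convergence rates for tempered Langevin diffusions with polynomial-tailed targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mijatovi\'c and Xie recently described the explosions, moments and ergodicity of tempered Langevin diffusions with polynomial-tailed targets. Their polynomial rates carry a factor $t^{\pm\eps}$, and their exponential rates are unspecified. We find the exact rate in $f$-variation and in Wasserstein distance, for every non-explosive temperature, every admissible moment order and every starting point. No condition on the gradient of the target at infinity is needed. Away from the first critical temperature we obtain first-order asymptotics. At that temperature we compute the exponent, which undergoes a phase transition in the moment order and is in general different for the two distances, and we show that the remaining subexponential factor admits no universal bound. We also determine the time at which the critical exponential moment becomes infinite.
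\end{abstract}

\maketitle

\section{Introduction}

Tempered Langevin diffusions (TLDs) sample from a heavy-tailed distribution by running faster where its density is small \cite{ST99,RS02}. Depending on the temperature, they converge at a polynomial, an exponential or a uniform exponential rate \cite{FR05,BM26,MX26}. Comparing two temperatures, or two ways of measuring the error, requires the rates themselves. This paper determines them.

Let $\Pi(\mathrm dx)=Z^{-1}\pi(x)\dd x$ be a probability measure on $\R^d$, $d\ge1$, where $\pi>0$ has locally H\"older continuous second derivatives. The TLD of temperature $\ell\ge0$ solves
\begin{equation}\tag{TLD}
\mathrm dX_t=(1-2\ell)\pi(X_t)^{-2\ell}\nabla\log\pi(X_t)\dd t+\sqrt2\,\pi(X_t)^{-\ell}\dd B_t
\end{equation}
up to its explosion time $\zeta$. Its generator is $\AA f=\pi^{-1}\diver(\pi^{1-2\ell}\nabla f)$. Write $\jb x=1\vee|x|$, and $f\asymp g$ if $f/g$ lies between two positive constants. Our standing assumption is that, for some $r>0$,
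\begin{equation}\label{B}\tag{B}
\pi(x)\asymp\jb x^{-d-r}\quad\text{on }\R^d.
\end{equation}
For some of the exact constants and exponents we also assume
\begin{equation}\label{A}\tag{A}
|x|^{d+r}\pi(x)\to1\quad\text{as }|x|\to\infty.
\end{equation}
A different limit $c_\pi$ only replaces $t$ by $c_\pi^{-2\ell}t$. Mijatovi\'c and Xie \cite{MX26} assume \eqref{A} together with
\begin{equation}\label{G}\tag{G}
x\cdot\nabla\log\pi(x)\to-(d+r)\quad\text{as }|x|\to\infty.
\end{equation}
We never assume \eqref{G}, so the drift may point outwards at arbitrarily distant points. Condition \eqref{B} also covers Student distributions with an arbitrary scale matrix, which \eqref{A} does not.

\subsection{Overview of the main results}
Let $\mu_t^x=\P_x(X_t\in\cdot)$. Put $f_0=1$ and $f_p(y)=1+|y|^p$ for $p>0$, and let $\norm\mu_{f_p}=\int f_p\dd|\mu|$, so that $\norm\cdot_{f_0}=\norm\cdot_{\TV}$. For $p>0$, the Wasserstein distance $\WW_p$ is defined by letting $\WW_p(\mu,\nu)^{p\vee1}$ be the least value of $\E|Y-Y'|^p$ with $Y\sim\mu$ and $Y'\sim\nu$. Set
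\[
\ls=\frac1{d+r},\qquad \lss=\frac{1+r/2}{d+r},\qquad \alpha=\ell(d+r)-1,\qquad\beta=-\alpha,
\]
and
\[
\Lambda(\theta)=\begin{cases}\theta(r-\theta),&0\le\theta\le r/2,\\ r^2/4,&\theta\ge r/2.\end{cases}
\]
Let $\lambda(x)\in[0,\infty]$ be the infimum of the positive eigenvalues of $-\AA$ in $L^2(\Pi)$ that have an eigenfunction not vanishing at $x$. Table~\ref{table} summarises the results.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lccc@{}}
\toprule
&$\P_x(|X_t|>\rho)$, $\rho\to\infty$&$\norm{\mu^x_t-\Pi}_{f_p}$&$\WW_p(\mu_t^x,\Pi)$\\
\midrule
$0\le\ell<\ls$&$e^{-(1+o(1))\rho^{2\beta}/(4\beta^2t)}$&$\sim Ct^{-\frac{r-p}{2\beta}}$&$\sim Ct^{-\frac{r-p}{2\beta(p\vee1)}}$\\
$\ell=\ls$&$e^{-(1+o(1))(\log\rho)^2/(4t)}$&$e^{-[\lambda(x)\wedge\Lambda(r-p)]t+o(t)}$&$e^{-[\lambda(x)\wedge\Lambda(\frac{r-p}{p\vee1})]t+o(t)}$\\
$\ls<\ell\le\lss$&$\asymp\rho^{-r}$&$\sim Ce^{-\lambda(x)t}$&$\sim Ce^{-\lambda(x)t}$\\
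\bottomrule
\end{tabular}
\medskip
\caption{Tails and convergence rates under \eqref{A}, for $p<r$. The constants $C$ are identified in Theorem~\ref{thm:rates}. For $\ell>\lss$ the process explodes.}\label{table}
\end{table}

\subsection{Discussion of the results and main contributions}
The closest earlier work is \cite{MX26}, and we compare with it one regime at a time.

Our principal contribution concerns $\ell=\ls$, where \cite[Thm~2.3]{MX26} gives an upper bound $C(x)e^{-ct}$ for some $c>0$. We compute the optimal exponent. Drift conditions and the $L^2$ spectral gap do not determine it, and it tends to zero as $p\uparrow r$. The main difficulty is a lower bound valid at \emph{every} starting point, with no rate of convergence in \eqref{A}. We obtain it from a meromorphic family of polynomially growing eigenfunctions of $\AA$. We also sharpen the failure of uniform ergodicity to a cutoff at time $r^{-1}\log|x|$.

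For $\ls<\ell\le\lss$, we replace the uniform moment bounds of \cite{MX26} by two-sided bounds on the density $\mathrm d\mu_t^x/\mathrm d\Pi$. It follows that the uniform rate equals the spectral gap for every $p<r$, whereas the rate produced in \cite[\S5.2]{MX26} degenerates as $p\uparrow r$. In that paper $\WW_p^{p\vee1}$ is bounded by the $f_p$-variation. Table~\ref{table} shows that this comparison loses an exponential factor whenever $p>1$ and $\ell\ge\ls$.

For $\ell<\ls$, we remove the factors $t^{\pm\eps}$ under \eqref{B} and find the limiting constants under \eqref{A}. We also show that the two times $t_1<t_2$ in \cite[Thm~2.2]{MX26} can both be replaced by $1/(4\beta^2)$.

One would like first-order asymptotics at $\ell=\ls$ as well, and we do not obtain them. Proposition~\ref{prop:optimal} shows that the error $o(t)$ in Table~\ref{table} cannot be replaced by any fixed sublinear function, even under \eqref{A} and \eqref{G}.

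\subsection{Prior work}
The first rates for TLDs across the temperature range are the upper bounds of Fort and Roberts \cite{FR05}. Bre\v sar and Mijatovi\'c \cite{BM26} matched the polynomial exponent from below. For $d=1$ and $\ell=0$, the incomplete-gamma profile used below was derived by eigenfunction expansions in \cite{DLBK11,HMS12}.

For $\pi(x)=(1+|x|^2)^{-(d+r)/2}$ and $\ell=\ls$, the operator $\AA$ is the linearisation of the fast diffusion equation, and its spectrum is explicit \cite{BDGV10,Hug23}. Denzler, Koch and McCann \cite{DKM15} studied this operator in weighted H\"older spaces, where its essential spectrum moves with the weight. This is the closest precedent we know for the function $\Lambda$. Kernel bounds for related operators with fast-growing coefficients appear in \cite{MS11}.

Several of our tools are classical. We use Davies' weighted energy method \cite{Dav89}, Nash's logarithmic functional with a moving weight, as in Norris and Stroock \cite{NS91}, and weak Poincar\'e inequalities \cite{RW01}. The comparison of Wasserstein distances with dual Sobolev norms is due to Peyre \cite{Pey18} and Ledoux \cite{Led17}. Weighted spaces on cylindrical ends are used as in Lockhart and McOwen \cite{LM85}. The explosion theorem is an application of standard recurrence arguments for Dirichlet forms \cite{FOT11}.

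\subsection{Structure of the rest of the paper}
Section~\ref{sec:main} states the results. Sections~\ref{sec:explosion}, \ref{sec:moments} and \ref{sec:ergodicity} treat explosions, moments and ergodicity. Appendix~\ref{app} contains the construction of the growing eigenfunctions and the proof of Proposition~\ref{prop:optimal}.

\section{Main results}\label{sec:main}

\subsection{Main results}
Recall that \eqref{B} is always in force.

\begin{theorem}\label{thm:explosion}
For every $x\in\R^d$, we have $\P_x(\zeta=\infty)=1$ if $\ell\le\lss$, and $\P_x(\zeta<\infty)=1$ if $\ell>\lss$.
\end{theorem}

\begin{theorem}\label{thm:tails}
\leavevmode
\begin{enumerate}
\item Let $\ell\le\ls$ and $\Phi(\rho)=\int_1^\rho s^{\beta-1}\dd s$. There is $K\ge1$ such that, for all $x\in\R^d$ and $t>0$, every limit point of
\[
-\frac{4t}{\Phi(\rho)^2}\log\P_x(|X_t|>\rho)\quad\text{as }\rho\to\infty
\]
lies in $[1/K,K]$. Under \eqref{A} we may take $K=1$. In particular, if \eqref{A} holds and $\ell<\ls$, then $\E_x\exp(|X_t|^{2\beta})$ is finite for $t<1/(4\beta^2)$ and infinite for $t>1/(4\beta^2)$.
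\item Let $\ls<\ell\le\lss$. For every $t_0>0$ there is $C$ such that $C^{-1}\Pi\le\mu_t^x\le C\Pi$ for all $x\in\R^d$ and $t\ge t_0$.
\end{enumerate}
\end{theorem}

We next define the constants in the convergence rates. For $\ell<\ls$, let $\xi$ have the gamma law with shape $1+r/(2\beta)$ and scale one, and set
\[
\Psi(\rho)=\P\Big(\xi\ge\frac{\rho^{2\beta}}{4\beta^2}\Big),\qquad
T(\rho)=\Big(r\int_\rho^\infty\Psi(s)s^{-r-1}\dd s\Big)^{-1/r}>\rho.
\]
With $c_*=|\Sph|/Z$ and $|\mathbb S^0|=2$, put
\[
I_p=c_*\int_0^\infty(1-\Psi(\rho))\rho^{p-r-1}\dd\rho
=\frac{c_*\,(2\beta)^{-(r-p)/\beta}}{r-p}\,\frac{\Gamma(1+p/(2\beta))}{\Gamma(1+r/(2\beta))},
\]
\[
J_p=I_p\quad(p\le1),\qquad J_p=c_*\int_0^\infty(T(\rho)-\rho)^p\Psi(\rho)\rho^{-r-1}\dd\rho\quad(p>1).
\]
For $\ls\le\ell\le\lss$, let $\lambda_1\le\lambda(x)$ be the spectral gap of $-\AA$ in $L^2(\Pi)$. If $\lambda(x)$ is an eigenvalue whose eigenspace has a finite orthonormal basis $(\phi_j)$, put $\varphi_x=\sum_j\phi_j(x)\phi_j$. For bounded $\varphi$ with $\int\varphi\dd\Pi=0$, define
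\[
N_p(\varphi)=\sup_g\int g\varphi\dd\Pi.
\]
If $p\le1$, the supremum is over $g$ with $|g(y)-g(z)|\le|y-z|^p$. If $p>1$, it is over $g\in C_c^\infty(\R^d)$ with $\int|\nabla g|^{p'}\dd\Pi\le1$, where $p'=p/(p-1)$.

\begin{theorem}\label{thm:rates}
Let $x\in\R^d$ and $p\in[0,r)$, with $p>0$ in all statements about $\WW_p$.
\begin{enumerate}
\item Let $\ell<\ls$. Then $\norm{\mu_t^x-\Pi}_{f_p}\asymp\WW_p(\mu_t^x,\Pi)^{p\vee1}\asymp t^{-(r-p)/(2\beta)}$ for $t\ge1$. Under \eqref{A}, as $t\to\infty$,
\[
t^{\frac{r-p}{2\beta}}\norm{\mu_t^x-\Pi}_{f_p}\to(1+\one_{\{p=0\}})I_p,\qquad
t^{\frac{r-p}{2\beta}}\WW_p(\mu_t^x,\Pi)^{p\vee1}\to J_p.
\]
\item Let $\ell=\ls$. Both distances decay exponentially, and $\sup_y\norm{\mu_t^y-\Pi}_{\TV}=2$ for all $t>0$. Under \eqref{A},
\begin{align}
\lim_{t\to\infty}-\frac1t\log\norm{\mu_t^x-\Pi}_{f_p}&=\lambda(x)\wedge\Lambda(r-p),\label{eq:critf}\\
\lim_{t\to\infty}-\frac1t\log\WW_p(\mu_t^x,\Pi)&=\lambda(x)\wedge\Lambda\Big(\frac{r-p}{p\vee1}\Big).\label{eq:critW}
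\end{align}
Moreover, under \eqref{A}, if $t=sr^{-1}\log|y|$ and $|y|\to\infty$, then $\norm{\mu_t^y-\Pi}_{\TV}$ tends to $2$ for $0<s<1$ and to $0$ for $s>1$.
\item Let $\ls<\ell\le\lss$. The spectrum is discrete, $0<\lambda(x)<\infty$, and as $t\to\infty$,
\[
e^{\lambda(x)t}\norm{\mu_t^x-\Pi}_{f_p}\to\int f_p|\varphi_x|\dd\Pi,\qquad
e^{\lambda(x)t}\WW_p(\mu_t^x,\Pi)\to N_p(\varphi_x).
\]
Both limits lie in $(0,\infty)$. For large $t$, $\sup_y\norm{\mu_t^y-\Pi}_{f_p}\asymp\sup_y\WW_p(\mu_t^y,\Pi)\asymp e^{-\lambda_1t}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $\pi(x)=(1+|x|^2)^{-(d+r)/2}$ and $\ell=\ls$, with $d\ge2$ and $r\le4$. Then $\lambda_1=r^2/4$ by \cite{Hug23}, so $\lambda(x)$ drops out of \eqref{eq:critf} and \eqref{eq:critW}. The exponent in $f_p$-variation is $r^2/4$ for $p\le r/2$ and $p(r-p)$ for $p\ge r/2$. For $r=3$, the $f_2$-variation is $e^{-2t+o(t)}$, while $\WW_2^2=e^{-5t/2+o(t)}$.
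\end{remark}

\begin{proposition}\label{prop:optimal}
Let $\ell=\ls$. There is $p_0=p_0(d,r)\in(0,r)$ with the following property. For all $p\in(p_0,r)$, $x\in\R^d$ and $\psi(t)=o(t)$, there is a smooth $\pi$ satisfying \eqref{A} and \eqref{G} for which the exponent in \eqref{eq:critf} is $\Lambda(r-p)$ and
\[
\limsup_{t\to\infty}e^{\Lambda(r-p)t-\psi(t)}\norm{\mu_t^x-\Pi}_{f_p}=\infty.
\]
\end{proposition}

\subsection{Probabilistic intuition}
The following heuristic is not used in the proofs. By reversibility, the density $h_t(y)$ of $\mu_t^x$ with respect to $\Pi$ is roughly the probability that the process started at $y$ reaches the centre by time $t$. For $\ell<\ls$ this is a hitting probability for a Bessel process, which gives the profile $\Psi$.

For $\ell=\ls$ and an exact power tail, $\AA|y|^\theta=-\theta(r-\theta)|y|^\theta$. Hence the tail contributes an error $|h_t(y)-1|\lesssim e^{-\Lambda(\theta)t}|y|^\theta$ for each $\theta>0$. The $f_p$-variation integrates this error against $|y|^p\dd\Pi$, which forces $\theta<r-p$. For $p>1$, a small relative error $\delta$ near $y$ is corrected by moving mass a distance of order $\delta|y|$. So $\WW_p^p$ integrates the $p$-th power of the error, which forces $\theta<(r-p)/p$. The lower bounds come from the second solution $|y|^{r-\theta}$ of the same eigenvalue equation, used as a test function.

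\section{Explosions}\label{sec:explosion}

\subsection{The Dirichlet form and local estimates}
We write $\B_\rho=\{|y|<\rho\}$, $\norm\cdot_m$ for the norm of $L^m(\Pi)$, and $(\cdot,\cdot)$ for the inner product of $L^2(\Pi)$. Constants $c,C>0$ may change from line to line. Fix a smooth radial $\chi:\R^d\to[0,1]$ with $\chi=1$ on $\B_1$ and $\chi=0$ off $\B_2$. Put
\[
a=\pi^{-2\ell}\asymp\jb y^{2+2\alpha},\qquad \EE(f,g)=\int a\nabla f\cdot\nabla g\dd\Pi,\qquad\EE(f)=\EE(f,f).
\]
Let $\FF$ be the closure of $C_c^\infty(\R^d)$ for $\EE_1=\EE+(\cdot,\cdot)$, and let $H$ be the associated self-adjoint realisation of $-\AA$. We use the following standard facts \cite{FOT11,Ken78}. The semigroup $P_tf(x)=\E_x[f(X_t);t<\zeta]$ equals $e^{-tH}$. It has a positive, continuous, symmetric kernel $q_t(x,y)$ with respect to $\Pi$. Both $q_t(x,\cdot)$ and $P_tf$ solve $\partial_tu=\AA u$ classically.

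If $w$ is Lipschitz and constant outside a compact set, and $v_t=P_tf$ with $f\in L^2(\Pi)$, the product rule gives
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm d}{\mathrm dt}\norm{wv_t}_2^2=-\EE(v_t,w^2v_t)=-\EE(wv_t)+\int a|\nabla w|^2v_t^2\dd\Pi.
\end{equation}

We also use the Nash--Moser theorem in the following form \cite[Chap.~5]{SC02}. Let $b_0,b_1$ be time-independent, with values in $[1/K,K]$, and let $b_0\partial_tu=\diver(b_1\nabla u)$ on $(-\delta,0]\times\B_1$. Then a H\"older norm of $u$ on $[-\delta/2,0]\times\B_{1/2}$ is at most $C\iint|u|$, where $C$ and the H\"older exponent depend only on $d,K,\delta$.

Let $U_y$ be the ball with centre $y$ and radius $\jb y/2$. On it, $\pi$ and $a$ are comparable to constants, and $\Pi(U_y)\asymp\jb y^{-r}$. By scaling, a solution of $\partial_su=\AA u$ on $I\times U_y$, where $I=(t-\delta\jb y^{-2\alpha},t]$, satisfies
\begin{equation}\label{eq:moser}
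|u(t,y)|^m\le C_\delta\jb y^r\sup_{s\in I}\int_{U_y}|u(s,\cdot)|^m\dd\Pi,\qquad m=1,2.
\end{equation}
Taking $u=q_s(\cdot,z)$ and $m=1$ gives
\begin{equation}\label{eq:sup}
\norm{q_t(y,\cdot)}_\infty\le C_\delta\jb y^r\qquad\text{for }t\ge\delta\jb y^{-2\alpha}.
\end{equation}

Finally, Hardy's inequality states that, for $m\ge1$, $s>0$ and locally absolutely continuous $g$ vanishing near $0$,
\begin{equation}\label{eq:ray}
\int_0^\infty|g|^m\rho^{-1-s}\dd\rho\le(m/s)^m\int_0^\infty|g'|^m\rho^{m-1-s}\dd\rho.
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $m\ge1$ and $\eta<r$. For $f\in W^{1,m}_{\rm loc}(\R^d)$ with Lebesgue average $\bar f$ over $\B_1$,
\[
\int|f-\bar f|^m\jb y^\eta\dd\Pi\le C\int|\nabla f|^m\jb y^{\eta+m}\dd\Pi.
\]
\end{lemma}

\begin{proof}
The Poincar\'e inequality bounds $\int_{\B_2}|f-\bar f|^m$ by the right-hand side. Now apply \eqref{eq:ray} with $s=r-\eta$ to $(1-\chi)(f-\bar f)$ on each ray, integrate over the sphere and use \eqref{B}.
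\end{proof}

\subsection{The explosion threshold}
\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
If $\ell\le\lss$, then $2\alpha\le r$ and $\pi a\le C\jb y^{2-d}$. The functions $(1-n^{-1}\log\jb y)_+\in\FF$ have energy at most $C/n$ and tend to $1$ in $L^2(\Pi)$. Thus $1\in\FF$ and $\EE(1)=0$. So $P_t1=1$ almost everywhere, and everywhere by continuity.

Let $2\alpha>r$ and $f\in C_c^\infty(\R^d)$. For $\rho\in[1,2]$ and $\omega\in\Sph$, the Cauchy--Schwarz inequality gives
\[
f(\rho\omega)^2\le\frac1{2\alpha-r}\int_1^\infty|\nabla f(s\omega)|^2s^{1+2\alpha-r}\dd s.
\]
Hence $\int_{\B_2\setminus\B_1}f^2\dd\Pi\le C\EE(f)$. Lemma~\ref{lem:hardy} gives $\norm{f-\bar f}_2^2\le C\EE(f)$. Together these bound $\bar f^2$, and then $\norm f_2^2$, by $C\EE(f)$. So $\norm{P_t1}_2\le e^{-ct}$, and $\P_x(\zeta>t)=(q_1(x,\cdot),P_{t-1}1)\to0$ by \eqref{eq:sup}.
\end{proof}

\section{Moment thresholds}\label{sec:moments}

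From now on $\ell\le\lss$. We fix $x$, let constants depend on it unless stated otherwise, and write
\[
\mu_t=\mu_t^x,\qquad h_t=q_t(x,\cdot),\qquad u_t=h_t-1.
\]
By \eqref{eq:sup}, $\sup_{t\ge t_0}\norm{h_t}_\infty<\infty$ for every $t_0>0$.

\subsection{Moments for \texorpdfstring{$\ell\in[0,\ls]$}{low temperatures}}
Write $y=e^z\omega$ with $(z,\omega)$ in the cylinder $\CC=\R\times\Sph$, and let $D$ be the gradient on $\CC$. Put $\varpi=|y|^{d+r}\pi$ and $b=\varpi^{1-2\ell}$. Then
\begin{equation}\label{eq:cyl}
\pi\dd y=\varpi e^{-rz}\dd z\dd\omega,\qquad \varpi\,\AA f=e^{rz}\diver_\CC\big(be^{-(r+2\beta)z}Df\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tails} (1)]
\leavevmode
\step{Upper bound.}
Choose $K$ and $R>2\jb x$ with $a\le K|y|^{2-2\beta}$ off $\B_R$. Under \eqref{A}, any $K>1$ is possible. For $\rho>R$ and $k>0$, let
\[
f=\one_{\{|y|>\rho\}},\qquad w=\exp\big(k\Phi(\rho)-k\Phi((|y|\vee R)\wedge\rho)\big).
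\]
Then $a|\nabla w|^2\le Kk^2w^2$ and $\norm{wf}_2\le1$. By \eqref{eq:energy}, for $s\le t$,
\[
\norm{\one_{\B_R}P_sf}_2\le\exp\big(Kk^2t-k(\Phi(\rho)-\Phi(R))\big).
\]
Optimising in $k$ and applying \eqref{eq:moser} gives $P_tf(x)\le C\exp(-(\Phi(\rho)-\Phi(R))^2/(4Kt))$, with $C$ independent of $\rho$.

\step{Lower bound.}
Integrals here are over $\CC$ with respect to $\mathrm dz\dd\omega$. If $d=1$, we keep only the component $\omega=1$. Fix $\delta\in(0,1)$, $z_0\ge1$ and a smooth path $\gamma:[\delta t,t]\to[z_0,\infty)$. Let $\phi=c(\delta^2-(z-\gamma(s))^2)_+$, normalised by $\int\phi^2=1$. With $v=\log h_s$, set
\[
M=\int\varpi\phi^2,\qquad G(s)=M^{-1}\int v\varpi\phi^2,\qquad E^2=\int|Dv|^2\phi^2.
\]
Since $\partial_sv=\AA v+a|\nabla v|^2$, formula \eqref{eq:cyl} and integration by parts give
\begin{align*}
MG'={}&\int be^{-2\beta z}\big[|Dv|^2\phi^2-\partial_zv\,(r\phi^2+\partial_z(\phi^2))\big]\\
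&+\gamma'\int\partial_zv\,\phi^2-\gamma'\int(v-G)(\varpi-1)\,\partial_z(\phi^2).
\end{align*}
The measure $\phi^2\dd z\dd\omega$ is the product of a log-concave measure on an interval and the surface measure, so it satisfies a Poincar\'e inequality. As $\varpi\asymp1$ for $z\ge0$, this gives $\int(v-G)^2\phi^2\le C_\delta E^2$, with $C_\delta$ independent of $z_0$. By the Cauchy--Schwarz inequality,
\[
MG'\ge e^{-2\beta\gamma}(k_1E^2-CE)-k_2|\gamma'|E,\qquad k_1=e^{-2\beta\delta}\inf b,\quad k_2=1+C_\delta\sup|\varpi-1|,
\]
where infima and suprema are over $z\ge z_0-\delta$. Using $CE\le\delta k_1E^2+C'$ and minimising in $E$, we get
\[
G'\ge-\frac{K'}4(\gamma'e^{\beta\gamma})^2-C,\qquad K'=\frac{k_2^2}{(1-\delta)k_1\inf\varpi}.
\]
For large $\rho$, choose $\gamma$ running from $z_0$ to $\log\rho+\delta$ so that $\Phi(e^{\gamma(s)})$ is affine in $s$. Then
\[
G(t)\ge-\frac{K'\Phi(e^\delta\rho)^2}{4(1-\delta)t}-C,
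\]
with $C$ independent of $\rho$. Jensen's inequality gives $\P_x(|X_t|>\rho)\ge c\rho^{-r}e^{G(t)}$. Since $\log\rho=o(\Phi(\rho)^2)$ and $\Phi(e^\delta\rho)/\Phi(\rho)\to e^{\beta\delta}$, the lower bound follows with $K=K'e^{2\beta\delta}/(1-\delta)$. Under \eqref{A}, this constant tends to $1$ as $z_0\to\infty$ and then $\delta\to0$.

The last assertion follows because $\Phi(\rho)\sim\rho^\beta/\beta$ when $\beta>0$.
\end{proof}

\subsection{Moments for \texorpdfstring{$\ell\in(\ls,\lss]$}{high temperatures}}
\begin{proof}[Proof of Theorem~\ref{thm:tails} (2)]
Here $0<\alpha\le r/2$, and constants do not depend on $x$. Lemma~\ref{lem:hardy} with $\eta=\alpha$ gives
\[
\int\jb y^\alpha\big(f^2+\jb y^2|\nabla f|^2\big)\dd\Pi\le C\EE_1(f),\qquad f\in\FF.
\]
Choose $m>2$ so close to $2$ that $H^1$ embeds locally in $L^m$ and $r(1-2/m)\le\alpha$. Partition $\R^d$ into $\B_1$ and dyadic shells. On a piece $S$ of outer radius $R$, the scaled Sobolev inequality reads
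\[
\norm{f\one_S}_m^2\le CR^{r(1-2/m)}\int_S(f^2+R^2|\nabla f|^2)\dd\Pi.
\]
Summing gives $\norm f_m^2\le C\EE_1(f)$. By Varopoulos' theorem \cite[\S2.4]{Dav89}, such an inequality with $m>2$ implies that $q_t$ is bounded on $\R^d\times\R^d$ for each $t>0$.

For the lower bound we use a Chapman--Kolmogorov argument, as in \cite[\S4.2]{MX26}. The upper bound provides a closed ball $S$ with $\mu^y_t(S)\ge1/2$ for all $y$. By symmetry, $q_{3t}\ge\frac14\min_{S\times S}q_t>0$ everywhere. Both bounds extend to later times by the semigroup property.
\end{proof}

\section{Ergodicity}\label{sec:ergodicity}

\subsection{Bounding the Wasserstein distance}
The bound with constant $p$ in part (2) below is due to Ledoux \cite{Led17}, and to Peyre \cite{Pey18} for $p=2$. We follow Ledoux's proof, which also gives the other constant.

\begin{lemma}\label{lem:transport}
Let $p\in(0,r)$, let $\varphi$ be bounded with $\int\varphi\dd\Pi=0$, and let $h,h^{(n)}$ be bounded probability densities with respect to $\Pi$.
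\begin{enumerate}
\item $N_p(\varphi)^{p\vee1}\le C\int\jb y^p|\varphi|^{p\vee1}\dd\Pi$.
\item $\WW_p(h\Pi,\Pi)=N_p(h-1)$ if $p\le1$, and $\WW_p(h\Pi,\Pi)\le\min\{p,(\inf h)^{-1/p'}\}N_p(h-1)$ if $p>1$.
\item If $\eps_n\downarrow0$ and $(h^{(n)}-1)/\eps_n\to\varphi$ uniformly, then $\WW_p(h^{(n)}\Pi,\Pi)/\eps_n\to N_p(\varphi)$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:Wbound}
\WW_p(h\Pi,\Pi)^{p\vee1}\le C\int\jb y^p|h-1|^{p\vee1}\dd\Pi.
\end{equation}
\end{lemma}

\begin{proof}
For $p\le1$, part (1) follows from $|g(y)-g(0)|\le|y|^p$, part (2) is Kantorovich--Rubinstein duality, and (3) follows from these two. Let $p>1$. Lemma~\ref{lem:hardy} with $m=p'$ and $\eta=-p'$ gives $\norm{(g-\bar g)/\jb y}_{p'}\le C\norm{\nabla g}_{p'}$, and H\"older's inequality yields (1).

Let $g$ be bounded and Lipschitz, and let $g_s(y)=\inf_z\{g(z)+|y-z|^p/(ps^{p-1})\}$. This Hopf--Lax function is bounded and Lipschitz, and $\partial_sg_s=-|\nabla g_s|^{p'}/p'$ almost everywhere. By Kantorovich duality \cite[Chap.~5]{Vil09}, $\WW_p(h\Pi,\Pi)^p/p$ is the supremum of $\int(g_1h-g)\dd\Pi$ over such $g$. By cutoff and mollification, bounded Lipschitz functions may be used in the definition of $N=N_p(h-1)$. Let $\vartheta$ increase from $0$ to $1$ on $[0,1]$, and put $k_s=1+\vartheta(s)(h-1)$. Young's inequality gives
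\[
\int(g_1h-g)\dd\Pi=\int_0^1\!\!\int\Big(\vartheta'g_s(h-1)-\frac{|\nabla g_s|^{p'}}{p'}k_s\Big)\dd\Pi\dd s
\le\frac{N^p}p\int_0^1\frac{\vartheta'(s)^p}{(\inf k_s)^{p-1}}\dd s.
\]
The choices $\vartheta(s)=1-(1-s)^p$ and $\vartheta(s)=s$ prove (2).

Parts (1) and (2) give the upper bound in (3). For $g\in C_c^\infty$ we have $|g(y)-g(z)|\le|\nabla g(z)||y-z|+C_g|y-z|^{p\wedge2}$. Integrating against an optimal coupling, with $W_n=\WW_p(h^{(n)}\Pi,\Pi)=O(\eps_n)$, gives
\[
\int g(h^{(n)}-1)\dd\Pi\le\norm{\nabla g}_{p'}W_n+C_gW_n^{p\wedge2}.
\]
Divide by $\eps_n$, let $n\to\infty$ and take the supremum over $g$.
\end{proof}

\subsection{Proof of ergodicity for \texorpdfstring{$\ell\in[0,\ls)$}{low temperatures}}
\begin{proof}[Proof of Theorem~\ref{thm:rates} (1)]
Let $t\ge1$ and $L=t^{1/(2\beta)}$.

\step{Upper bounds for $p>0$.}
For bounded $f\in\FF$ and $\rho>0$, split $\norm{f-\bar f}_2^2$ at $\jb y=\rho$. Lemma~\ref{lem:hardy} with $\eta=-2\beta$ gives
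\[
\Var_\Pi(f)\le C\rho^{2\beta}\EE(f)+C\rho^{-r}\norm f_\infty^2.
\]
Optimising in $\rho$ shows that $V(s)=\Var_\Pi(P_sf)$ satisfies $V'\le-cV^{1+2\beta/r}$ when $\norm f_\infty\le1$. Hence $\Var_\Pi(P_sf)\le Cs^{-r/(2\beta)}\norm f_\infty^2$. Take $s=t/6$ and use \eqref{eq:sup}. This gives $\norm{u_{t/3}}_2\le CL^{-r/2}$, and $\norm{q_{t/3}(y,\cdot)-1}_2\le C\jb y^rL^{-r/2}$ for $\jb y\le L$. Now
\[
u_t(y)=(q_{t/3}(y,\cdot)-1,P_{t/3}u_{t/3}),\qquad
\partial_tu_t(y)=-(q_{t/3}(y,\cdot)-1,HP_{t/3}u_{t/3}),
\]
and $HP_s$ has norm at most $1/s$ on $L^2(\Pi)$. Therefore
\begin{equation}\label{eq:inner}
|u_t(y)|+t|\partial_tu_t(y)|\le C(\jb y/L)^r\quad\text{for }\jb y\le L,\qquad t\norm{\partial_tu_t}_2\le CL^{-r/2}.
\end{equation}
For $p>0$ and $1/L\le\eps\le1$, it follows that
\begin{equation}\label{eq:innerp}
\int_{\B_{\eps L}}\jb y^p|u_t|\dd\Pi\le C\eps^pL^{p-r}.
\end{equation}
Since $u_t$ is bounded, the region $|y|\ge L$ contributes at most $CL^{p-r}$. With \eqref{eq:Wbound}, this proves both upper bounds for $p>0$.

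\step{Upper bound for $p=0$.}
Choose $m\in(1,2)$ with $4\beta(m-1)<r(2-m)$ and $r(m-1)<2\beta$. We use the pointwise bound in \eqref{eq:inner} on $\B_L$, and H\"older's inequality with the $L^2$ bound outside $\B_L$, to get
\begin{equation}\label{eq:dt}
\int|\partial_tu_t|^m\jb y^{2\beta(m-1)}\dd\Pi\le Ct^{-m}L^{2\beta(m-1)-r}=CL^{-r-2\beta}.
\end{equation}
Let $c_t$ be a Lebesgue median of $u_t$ on $\B_1$, and let $v$ be the positive or the negative part of $u_t-c_t$. The function $F=(v+\delta)^{m/2}-\delta^{m/2}$ vanishes on half of $\B_1$, so $\bar F^2\le C\int_{\B_1}|F-\bar F|^2$. By Lemma~\ref{lem:hardy} and the chain rule,
\[
\int F^2\jb y^{-2\beta}\dd\Pi\le C\EE(F)\le C\big|\EE\big(u_t,(v+\delta)^{m-1}-\delta^{m-1}\big)\big|\le C\int|\partial_tu_t|v^{m-1}\dd\Pi.
\]
Let $\delta\downarrow0$. H\"older's inequality and \eqref{eq:dt} give $\int|u_t-c_t|^m\jb y^{-2\beta}\dd\Pi\le CL^{-r-2\beta}$. A further application of H\"older's inequality gives
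\[
\int_{\B_{\eps L}}|u_t-c_t|\dd\Pi\le C\eps^\eta L^{-r},\qquad \eta=\frac{2\beta-r(m-1)}m>0.
\]
Thus $\int_{\B_{\eps L}}|u_t|\dd\Pi$ and $|\int_{\B_{\eps L}}u_t\dd\Pi|$ differ by $O(\eps^\eta L^{-r})$. Since $\int u_t\dd\Pi=0$,
\begin{equation}\label{eq:tv}
\norm{\mu_t-\Pi}_{\TV}=\int_{\B_{\eps L}^c}|u_t|\dd\Pi+\Big|\int_{\B_{\eps L}^c}u_t\dd\Pi\Big|+O(\eps^\eta L^{-r}).
\end{equation}
Taking $\eps=1$ proves the upper bound.

\step{Lower bounds.}
Apply \eqref{eq:energy} to $h_s$ on $[1,t]$, with $w=1-\chi(2y/R)$ and $R\ge2$. The last term in \eqref{eq:energy} is at most $CR^{-r-2\beta}$. By Theorem~\ref{thm:tails}, so is $\norm{wh_1}_2^2\le C\mu_1(\B^c_{R/2})$. Hence
\begin{equation}\label{eq:outer}
\int_{\B_R^c}h_t^2\dd\Pi\le CtR^{-r-2\beta},\qquad\text{and so}\qquad\mu_t(\B_R^c)\le C(L/R)^\beta R^{-r}.
\end{equation}
Let $g=(|y|-R)_+^p$, or $g=\one_{\B_R^c}$ if $p=0$. Then $\int g\dd\Pi\ge cR^{p-r}$ and $\int g\dd\mu_t\le C(L/R)^\beta R^{p-r}$. Take $R$ to be a large fixed multiple of $L$, so that $\int g\dd\mu_t\le\frac12\int g\dd\Pi$. The lower bound in $f_p$-variation follows. So does the one for $\WW_p$, because the triangle inequality gives, as in \cite[Prop.~5.1]{MX26},
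\[
\WW_p(\mu_t,\Pi)\ge\Big(\int g\dd\Pi\Big)^{1/(p\vee1)}-\Big(\int g\dd\mu_t\Big)^{1/(p\vee1)}.
\]

\step{The limiting profile.}
Assume \eqref{A} from now on. We claim that
\begin{equation}\label{eq:profile}
h_t(Ly)\to\Psi(|y|)\qquad\text{as }t\to\infty,\text{ for }y\ne0.
\end{equation}
The functions $V_t(s,y)=h_{st}(Ly)$, $s\ge1/t$, are uniformly bounded. They solve $\pi_L\partial_sV_t=\diver(\pi_L^{1-2\ell}\nabla V_t)$, where $\pi_L(y)=L^{d+r}\pi(Ly)\to|y|^{-d-r}$ locally uniformly off the origin. By the Nash--Moser theorem and Caccioppoli's inequality, every sequence $t\to\infty$ has a subsequence along which $V_t$ converges locally uniformly on $(0,\infty)\times(\R^d\setminus\{0\})$, with gradients converging weakly in $L^2_{\rm loc}$. The limit $V$ is a bounded weak, hence smooth, solution of
\[
\partial_sV=\AA_\infty V,\qquad \AA_\infty=|y|^{d+r}\diver(|y|^{2-2\beta-d-r}\nabla\,\cdot\,).
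\]
By \eqref{eq:inner}, $|V(s,y)-1|\le C|y|^rs^{-r/(2\beta)}$. By \eqref{eq:outer}, $V(s,\cdot)\to0$ in $L^2_{\rm loc}(\R^d\setminus\{0\})$ as $s\downarrow0$.

Let $Y$ be the diffusion generated by $\AA_\infty$, up to the time $\tau_0$ at which it reaches the origin. By It\^o's formula, $|Y|^\beta/(\sqrt2\beta)$ is a Bessel process of dimension $-r/\beta$. A Bessel process of dimension $n<2$ started at $z$ hits zero at a time distributed as $z^2/(2\xi')$, where $\xi'$ is gamma with shape $1-n/2$ \cite{GY03}. Thus $\P_y(\tau_0\le1)=\Psi(|y|)$. Optional stopping for the bounded martingale $V(1+\delta-s,Y_s)$ gives
\[
V(1+\delta,y)=\Psi(|y|)+\E_y[V(\delta,Y_1);\tau_0>1].
\]
On $\{\tau_0>1\}$ the law of $Y_1$ is absolutely continuous, so the last term vanishes as $\delta\downarrow0$. This identifies every subsequential limit and proves \eqref{eq:profile}.

\step{The constants.}
By dominated convergence on $\{|y|\ge\eps L\}$, together with \eqref{eq:innerp} or \eqref{eq:tv}, we obtain the limits in $f_p$-variation on letting $t\to\infty$ and then $\eps\downarrow0$. For $p\le1$, the same argument applies to both sides of
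\[
-\int|y|^pu_t\dd\Pi\le\WW_p(\mu_t,\Pi)\le\int|y|^p|u_t|\dd\Pi,
\]
and gives the limit $I_p$, since $\Psi\le1$.

Let $p>1$ and $Q(\rho)=c_*\rho^{-r}/r$. Then $L^r\Pi(\B^c_{\rho L})\to Q(\rho)$ and $L^r\mu_t(\B^c_{\rho L})\to Q(T(\rho))$. Both limits are decreasing bijections of $(0,\infty)$, so the inverse functions converge too. The distance $\WW_p(\mu_t,\Pi)$ dominates the distance between the laws of the norms. The quantile formula for the latter and Fatou's lemma give
\[
\liminf_{t\to\infty}L^{r-p}\WW_p(\mu_t,\Pi)^p\ge\int_0^\infty\big(Q^{-1}(v)-(Q\circ T)^{-1}(v)\big)^p\dd v=J_p.
\]
In particular, $J_p<\infty$.

For the converse, fix $\eps\in(0,1)$ and define $R$ by $\Pi(\B_R^c)=\mu_t(\B_{\eps L}^c)$, so that $R/L\to T(\eps)>\eps$. Consider the probability measure $\nu=\mu_t|_{\B_{\eps L}}+\Pi|_{\B_R^c}$. We have $L^r\Pi(\B_R\setminus\B_{\eps L})\to Q(\eps)-Q(T(\eps))\le I_0$. So \eqref{eq:Wbound} and \eqref{eq:innerp} give
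\[
\limsup_{t\to\infty}L^{r-p}\WW_p(\nu,\Pi)^p\le C(\eps^p+T(\eps)^p).
\]
To transport $\mu_t$ to $\nu$, we only need to move $\mu_t|_{\B_{\eps L}^c}$ to $\Pi|_{\B_R^c}$. Dilate these two measures by $1/L$ and multiply them by $L^r$. They then converge in $f_p$-variation to the measures with densities
\[
Z^{-1}\Psi(|y|)|y|^{-d-r}\one_{\{|y|>\eps\}}\quad\text{and}\quad Z^{-1}|y|^{-d-r}\one_{\{|y|>T(\eps)\}}.
\]
The map $y\mapsto T(|y|)y/|y|$ transports the first to the second at cost at most $J_p$. The optimal cost is continuous under this convergence \cite[Chap.~6]{Vil09}, so $\limsup L^{r-p}\WW_p(\mu_t,\nu)^p\le J_p$. Since $T(\eps)\to0$ as $\eps\downarrow0$, the triangle inequality completes the proof.
\end{proof}

\subsection{Proof of ergodicity for \texorpdfstring{$\ell=\ls$}{the critical temperature}}
Here $\alpha=0$. The upper bounds come from the following pointwise estimates.

\begin{proposition}\label{prop:pointwise}
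Assume \eqref{A} and $\ell=\ls$. The spectrum of $H$ in $[0,r^2/4)$ is discrete. For $\theta>0$, $t\ge2$ and $y\in\R^d$,
\begin{alignat}{2}
|u_t(y)|&\le Ce^{-\gamma t}\jb y^\theta&\qquad&\text{if }\gamma<\lambda(x)\wedge\Lambda(\theta),\label{eq:pw1}\\
h_t(y)&\le Ce^{\gamma t}\jb y^{-\theta}&&\text{if }\gamma>\theta(r+\theta),\label{eq:pw2}
\end{alignat}
where $C$ does not depend on $t$ or $y$.
\end{proposition}

\begin{proof}
Let $\eps>0$. Apply \eqref{eq:ray} with $m=2$ and $s=r$ to $(1-\chi(2y/R))f$. By \eqref{A}, for $R$ large enough,
\begin{equation}\label{eq:persson}
\EE(f)\ge(r^2/4-\eps)\norm f_2^2-C\int_{\B_R}f^2\dd\Pi,\qquad f\in\FF.
\end{equation}
An infinite orthonormal sequence in the spectral subspace of $[0,r^2/4-2\eps]$ would tend to zero in $L^2(\B_R)$ by Rellich's theorem, contradicting \eqref{eq:persson}. This proves discreteness. If $H\phi=\lambda\phi$ with $\lambda>0$, then $(u_1,\phi)=e^{-\lambda}\phi(x)$. Hence
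\begin{equation}\label{eq:L2}
\norm{u_t}_2\le Ce^{-(\lambda(x)\wedge r^2/4)t},\qquad t\ge1.
\end{equation}

Let $\eta\ge0$ and $w=(\jb y\wedge n)^\eta$. By \eqref{A}, $a|\nabla w|^2\le(\eta^2+\eps)w^2+C$. For $v_t=u_t$ or $v_t=h_t$, \eqref{eq:energy} and \eqref{eq:persson} give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{wv_t}_2^2\le-(r^2/4-\eta^2-2\eps)\norm{wv_t}_2^2+C\norm{v_t}_2^2,
\]
with $C$ independent of $n$.

For \eqref{eq:pw1} we may assume $\theta\le r/2$. Take $v=u$ and $\eta=r/2-\theta$, so that $r^2/4-\eta^2=\Lambda(\theta)$ and $\norm{\jb y^\eta u_1}_2<\infty$. Gr\"onwall's lemma, \eqref{eq:L2} and the limit $n\to\infty$ give $\norm{\jb y^\eta u_t}_2\le Ce^{-\gamma t}$. Now apply \eqref{eq:moser} with $m=2$.

For \eqref{eq:pw2}, argue in the same way with $v=h$ and $\eta=r/2+\theta$. In this case $\norm{h_t}_2\le C$, and $\norm{\jb y^\eta h_1}_2<\infty$ by Theorem~\ref{thm:tails}.
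\end{proof}

The lower bounds rest on the next result, which is proved in Appendix~\ref{app:eigen}.

\begin{proposition}\label{prop:eigen}
Assume \eqref{A} and $\ell=\ls$. There is a countable set $\Theta_x$ such that, for all $\theta\in(0,r/2)\setminus\Theta_x$ and $\kappa\in(r-\theta,r)$, some function $g$ satisfies
\begin{equation}\label{eq:exact}
\int gu_t\dd\Pi=e^{-\Lambda(\theta)t}\qquad\text{for all }t>0
\end{equation}
and, for every $\sigma\in(0,1)$,
\begin{equation}\label{eq:growth}
|g(y)|\le C\jb y^\kappa,\qquad|g(y)-g(z)|\le C_\sigma|y-z|^\sigma\jb y^{\kappa-\sigma}\quad\text{if }|y-z|\le\jb y/4.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rates} (2)]
\leavevmode
\step{The assertions under \eqref{B}.}
Lemma~\ref{lem:hardy} with $m=2$ and $\eta=0$ gives $\lambda_1>0$. By \eqref{eq:moser}, for $\theta\in(0,r/2]$ and $t\ge2$,
\[
|u_t(y)|\le C\big(1\wedge e^{-\lambda_1t}\jb y^{r/2}\big)\le Ce^{-2\theta\lambda_1t/r}\jb y^\theta.
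\]
For small $\theta$, this and \eqref{eq:Wbound} give exponential decay of both distances. Next, \eqref{eq:energy} with $w=(\jb y\wedge n)^r$ gives $\sup_{s\le t}\norm{\jb y^rP_s\one_{\B_R}}_2<\infty$. By \eqref{eq:moser}, $\mu^y_t(\B_R)\to0$ as $|y|\to\infty$, for every $R$. Hence $\sup_y\norm{\mu_t^y-\Pi}_{\TV}=2$.

\step{Cutoff.}
Assume \eqref{A} from now on. Let $t=sr^{-1}\log|y|$ and $|y|\to\infty$. For each fixed $x$, Proposition~\ref{prop:pointwise} with small $\theta$ shows that $q_t(x,y)\to1$ if $s>1$ and $q_t(x,y)\to0$ if $s<1$. By symmetry, $\norm{\mu_t^y-\Pi}_{\TV}=2\int(1-q_t(x,y))_+\Pi(\mathrm dx)$, and dominated convergence applies.

\step{Upper bounds.}
Let $\Delta_t$ denote either distance between $\mu_t$ and $\Pi$. Put $\theta_0=r-p$ for the $f_p$-variation and $\theta_0=(r-p)/(p\vee1)$ for $\WW_p$. Integrating \eqref{eq:pw1} with $\theta<\theta_0$, and using \eqref{eq:Wbound} for $\WW_p$, gives $\Delta_t\le Ce^{-\gamma t}$ for every $\gamma<\lambda(x)\wedge\Lambda(\theta_0)$.

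\step{Lower bound when $\lambda(x)<\Lambda(\theta_0)$.}
In this case $\lambda(x)$ lies in the discrete spectrum, and $e^{\lambda(x)t}u_t\to\varphi_x\ne0$ in $L^2(\Pi)$. Choose $g\in C_c^\infty$ with $(g,\varphi_x)\ne0$. Then $\Delta_t\ge c|(g,u_t)|\ge c'e^{-\lambda(x)t}$ for large $t$.

\step{Lower bound when $\lambda(x)\ge\Lambda(\theta_0)$.}
Let $\theta_1=\theta_0\wedge(r/2)$. Fix $\theta\in(0,\theta_1)\setminus\Theta_x$ and $v>r-2\theta$. Choose $\theta'\in(0,\theta)$ such that
\[
v>r-\theta-\theta'=\frac{\Lambda(\theta)-\Lambda(\theta')}{\theta-\theta'}.
\]
Take $g$ from Proposition~\ref{prop:eigen} with $\kappa=r-\theta+\eps$, and let $R=e^{vt}$. For all small $\eps>0$, \eqref{eq:pw1} with $\theta'$ gives
\[
\int_{\B_R^c}|gu_t|\dd\Pi\le Ce^{-(\Lambda(\theta')-\eps)t}R^{\theta'-\theta+\eps}=o(e^{-\Lambda(\theta)t}).
\]
By \eqref{eq:exact}, the truncation $G=g\chi(\cdot/R)$ therefore satisfies
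\begin{equation}\label{eq:trunc}
(G,u_t)\ge\tfrac12e^{-\Lambda(\theta)t}\qquad\text{for large }t.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
(G,u_t)\le C\Delta_t^sR^{s\theta_0-\theta+\eps}.
\end{equation}
Here $s=1$ for the $f_p$-variation and for $\WW_p$ with $p<1$, while $s\in(\theta/\theta_0,1)$ is arbitrary for $\WW_p$ with $p\ge1$.

For the $f_p$-variation, \eqref{eq:claim} holds because $|G|\le CR^{\kappa-p}f_p$. For $\WW_p$ we use that, for every $\sigma\in(0,1)$ and all $y,z$,
\[
|G(y)-G(z)|\le C|y-z|^\sigma(k(y)+k(z)),\qquad k(y)=\jb y^{\kappa-\sigma}\one_{\{|y|\le4R\}}.
\]
This follows from both bounds in \eqref{eq:growth} when $|y-z|\le(\jb y\vee\jb z)/4$, and from the first bound otherwise. Integrate it against an optimal coupling. If $p<1$, take $\sigma=p$ and use $k\le CR^{\kappa-p}$. If $p\ge1$, take $\sigma=s$ and $1/m=1-s/p$. Since $h_t\le C$, H\"older's inequality gives
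\[
(G,u_t)\le C\Delta_t^s\norm k_m\le C\Delta_t^sR^{\kappa-s-r/m},
\]
where we used that $\kappa-s-r/m=s\theta_0-\theta+\eps>0$. This proves \eqref{eq:claim}.

Combine \eqref{eq:trunc} with \eqref{eq:claim}. Then let $\eps\downarrow0$, $s\uparrow1$ where needed, and $v\downarrow r-2\theta$. We obtain
\[
\limsup_{t\to\infty}-\frac1t\log\Delta_t\le\Lambda(\theta)+(r-2\theta)(\theta_0-\theta).
\]
As $\theta\uparrow\theta_1$, one of the two factors in the last product tends to zero. So the right-hand side tends to $\Lambda(\theta_1)=\Lambda(\theta_0)$, which proves \eqref{eq:critf} and \eqref{eq:critW}.
\end{proof}

\subsection{Proof of ergodicity for \texorpdfstring{$\ell\in(\ls,\lss]$}{high temperatures}}
\begin{proof}[Proof of Theorem~\ref{thm:rates} (3)]
By Theorem~\ref{thm:tails}, $P_t$ has a bounded kernel. So it is Hilbert--Schmidt and maps $L^2(\Pi)$ boundedly into $L^\infty$. Thus $H$ has discrete spectrum and bounded eigenfunctions, and $\lambda_1>0$ by Lemma~\ref{lem:hardy}. If $\lambda(x)=\infty$, the eigenfunction expansion would give $\mu_t=\Pi$ for all $t>0$, which is impossible because $\mu_t\to\delta_x$ weakly as $t\downarrow0$. Hence $\lambda(x)<\infty$ and $e^{\lambda(x)t}u_t\to\varphi_x\ne0$ in $L^2(\Pi)$. Applying $P_1$ shows that the convergence is uniform. Both limits follow, the second by Lemma~\ref{lem:transport}~(3). They are positive and finite because $\varphi_x$ is bounded and non-zero.

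For $t\ge2$ we have, uniformly in $y$ and $z$,
\[
|q_t(y,z)-1|=\big|\big(q_1(y,\cdot)-1,P_{t-2}(q_1(z,\cdot)-1)\big)\big|\le Ce^{-\lambda_1t}.
\]
With \eqref{eq:Wbound}, this gives the uniform upper bounds. For the lower bounds, choose $x$ with $\lambda(x)=\lambda_1$.
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{app}

\subsection{Growing eigenfunctions}\label{app:eigen}
We construct solutions of $\AA g=-\theta(r-\theta)g$ that depend meromorphically on $\theta$. A pole at $\theta=0$ will show that they cannot all vanish at $x$.

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Fix $\eps>0$ with $\eps(r+2+\eps)\le1/2$. For $\theta\in[-1,r/2]$, put $\lambda=\theta(r-\theta)$ and $k=r-\theta+\eps$.

\step{Solutions near infinity.}
By \eqref{eq:cyl}, the equation $\AA g=-\lambda g$ reads
\[
\LL_\theta g:=-e^{rz}\diver_\CC(be^{-rz}Dg)-\lambda\varpi g=0.
\]
In the operator $\LL_\theta$, replace $b$ and $\varpi$ by $1$ on $\{z<S\}$. By \eqref{A}, the modified coefficients tend to $1$ uniformly on $\CC$ as $S\to\infty$. Define $\TT_\theta:H^1(\CC)\to H^{-1}(\CC)$ by $\TT_\theta w=e^{-kz}\LL_\theta(e^{kz}w)$, that is,
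\[
(\TT_\theta w)(\psi)=\int_\CC b\big[(\partial_zw+kw)(\partial_z\psi+(r-k)\psi)+\nabla_\omega w\cdot\nabla_\omega\psi\big]-\int_\CC\lambda\varpi w\psi.
\]
This operator is a polynomial in $\theta$. When $b=\varpi=1$, the Fourier transform in $z$, with dual variable $\tau$, and spherical harmonics turn it into multiplication by
\[
\mu-(\eps+i\tau)(r-2\theta+\eps+i\tau),
\]
where $\mu\in\{0\}\cup[1,\infty)$ is an eigenvalue of $-\Delta_{\Sph}$. For $d=1$ only $\mu=0$ occurs. If $\mu=0$, the modulus of this multiplier is at least $\eps^2+\tau^2$. If $\mu\ge1$, its real part is at least $\mu/2+\tau^2$. So the constant-coefficient operator is invertible, uniformly in $\theta\in[-1,r/2]$. Fix $S>0$ so large that $\TT_\theta$ is also invertible for all these $\theta$. Its inverse is then holomorphic in a complex neighbourhood of this interval.

The function $e^{(r-\theta)z}$ solves the constant-coefficient equation. Hence $F_\theta=e^{-kz}\LL_\theta e^{(r-\theta)z}$ is given by
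\[
F_\theta(\psi)=\int_{\{z\ge S\}}e^{-\eps z}\big[(b-1)(r-\theta)(\partial_z\psi+(r-k)\psi)-\lambda(\varpi-1)\psi\big].
\]
Because of the factor $e^{-\eps z}$, it belongs to $H^{-1}(\CC)$. Put
\[
w_\theta=-\TT_\theta^{-1}F_\theta,\qquad\tilde g_\theta=e^{(r-\theta)z}+e^{kz}w_\theta.
\]
Then $\LL_\theta\tilde g_\theta=0$ on $\CC$, so $\AA\tilde g_\theta=-\lambda\tilde g_\theta$ on $\{|y|>e^S\}$.

\step{Global solutions.}
Let $\tilde\chi(y)=1-\chi(e^{-S-1}y)$. The function
\[
e_\theta=(\AA+\lambda)(\tilde\chi\tilde g_\theta)=2a\nabla\tilde\chi\cdot\nabla\tilde g_\theta+\tilde g_\theta\,\AA\tilde\chi
\]
has compact support and is holomorphic in $\theta$ with values in $L^2(\Pi)$. Set
\[
g_\theta=\tilde\chi\tilde g_\theta+(H-\lambda)^{-1}e_\theta.
\]
The spectrum of $H$ below $r^2/4$ is discrete by Proposition~\ref{prop:pointwise}. So $g_\theta$ is meromorphic, with values in $L^2_{\rm loc}$, in a connected neighbourhood of $(-1,r/2)$. Away from the poles it solves $\AA g_\theta=-\lambda g_\theta$ on $\R^d$, and is therefore $C^2$. Interior elliptic estimates bound its local supremum by a local $L^2$ norm, locally uniformly in $\theta$. By mollification and Vitali's theorem, $\theta\mapsto g_\theta(x)$ is meromorphic as well.

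\step{The pole at $\theta=0$.}
Testing $\LL_0\tilde g_0=0$ against functions of $z$ shows that the flux $j(z)=\int_{\Sph}be^{-rz}\partial_z\tilde g_0\dd\omega$ is almost everywhere constant. For $z<S$,
\[
j(z)=r|\Sph|+e^{\eps z}\int_{\Sph}\big(\partial_zw_0+(r+\eps)w_0\big)\dd\omega.
\]
The last term is square integrable on $(-\infty,S)$, so $j\equiv r|\Sph|$. The divergence theorem now gives $\int e_0\dd\Pi=r|\Sph|/Z$. Zero is a simple isolated eigenvalue of $H$, with eigenfunction $1$. Therefore
\[
\lambda g_\theta\to-r|\Sph|/Z\ne0\qquad\text{as }\theta\to0
\]
in $L^2_{\rm loc}$, and hence locally uniformly. So $\theta\mapsto g_\theta(x)$ is not identically zero, and it has only countably many zeros and poles. Let $\Theta_x$ be the union of these sets over all admissible $\eps=1/n$. Given $\theta$ and $\kappa$ as in the statement, choose such an $\eps$ with $k\le\kappa$, and put $g=g_\theta/g_\theta(x)$.

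\step{Growth and regularity.}
We have $w_\theta\in L^2(\CC)$, $(H-\lambda)^{-1}e_\theta\in L^2(\Pi)$ and $2k>r$. Hence $\int_{U_y}g^2\dd\Pi\le C\jb y^{2k-r}$. Applying \eqref{eq:moser} to $e^{-\lambda t}g$ gives the first bound in \eqref{eq:growth}.

After scaling $U_y$ to $\B_1$, the function $g$ solves $\diver(b_1\nabla g)=b_0g$ with $b_1\asymp1$ and $|b_0|\le C$. By \eqref{A} and the continuity of $\pi$, the coefficients $b_1$ have a modulus of continuity independent of $y$. For such equations and every $\sigma<1$, the $C^\sigma(\B_{1/2})$ norm of a solution is at most a constant times its supremum on $\B_1$. The constant depends only on $d$, $\sigma$, the bounds on the coefficients and the modulus \cite[Chap.~3]{HL11}. This gives the second bound in \eqref{eq:growth}.

\step{The identity \eqref{eq:exact}.}
Let $\tau_n$ be the exit time from $\B_n$ and $v_n(y)=\E_ye^{-\tau_n}$. Then $\AA v_n=v_n$ in $\B_n$ and $v_n=1$ outside. So $v_n$ minimises $\EE_1$ among functions equal to $1$ off $\B_n$, and $\EE_1(v_n,1-v_n)=0$. Consequently,
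\[
\int v_n\dd\Pi=\EE_1(v_n,1)=\EE_1(v_n)\le\EE_1\big(1-\chi(2y/n)\big)\le Cn^{-r}.
\]
Applying \eqref{eq:moser} with $m=1$ to $e^tv_n$ gives $\P_x(\tau_n\le t)\le e^tv_n(x)\le Ce^tn^{-r}$ for large $n$. Optional stopping for the local martingale $e^{\lambda t}g(X_t)$ yields, for fixed $t$,
\[
1=e^{\lambda t}\E_x[g(X_t);t<\tau_n]+O(n^{\kappa-r}).
\]
Since $\kappa<r$, we have $g\in L^1(\Pi)$, and $h_t$ is bounded. Letting $n\to\infty$ gives $P_tg(x)=e^{-\lambda t}$. The same argument at every other point shows that $P_tg=e^{-\lambda t}g$. Invariance of $\Pi$ then gives $\int g\dd\Pi=0$, and \eqref{eq:exact} follows.
\end{proof}

\subsection{The subexponential factor}
\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Let $\pi_0=(1+|y|^2)^{-(d+r)/2}$. By Lemma~\ref{lem:hardy}, the spectral gaps of all targets between $\pi_0$ and $2\pi_0$ have a common lower bound $c>0$. Choose $p_0$ with $\Lambda(r-p_0)<c$. For $p>p_0$, every such target that satisfies \eqref{A} has exponent $\gamma=\Lambda(r-p)$ in \eqref{eq:critf}.

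Put $c_n=1+1/n$, $\pi_1=2\pi_0$ and $R_0=1$. Suppose that $\pi_n$ is smooth, lies between $c_n\pi_0$ and $2\pi_0$, and equals $c_n\pi_0$ off $\B_{2R_{n-1}}$. By \eqref{eq:critf} and a linear time change, its exponent is at most $c_n^{-2\ls}\gamma<\gamma$. So there are $t_n>n$ and $g_n\in C_c(\R^d)$ with $|g_n|\le f_p$ such that, for the target $\pi_n$,
\begin{equation}\label{eq:slow}
\E_xg_n(X_{t_n})-\int g_n\dd\Pi>ne^{-\gamma t_n+\psi(t_n)}.
\end{equation}
If $R_n>2R_{n-1}$ is large enough, \eqref{eq:slow} persists for every smooth target between $\pi_0$ and $2\pi_0$ that agrees with $\pi_n$ on $\B_{R_n}$. Indeed, the two diffusions agree until they leave $\B_{R_n}$, the probability of leaving by time $t_n$ tends to zero as $R_n\to\infty$, and the normalising constants differ by $O(R_n^{-r})$. Define
\[
\pi_{n+1}=\pi_n-(c_n-c_{n+1})\big(1-\chi(y/R_n)\big)\pi_0.
\]
The limit $\pi=\lim_n\pi_n$ is smooth and agrees with $\pi_n$ on $\B_{R_n}$, so it satisfies \eqref{eq:slow} for every $n$. Since $c_n\to1$ and $c_n-c_{n+1}\to0$, it also satisfies \eqref{A} and \eqref{G}.
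\end{proof}

\end{document}
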